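\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{problem}{Problem}[section]

\begin{document}

\title{A short proof of the Ramsey goodness of sparse graphs versus odd cycles and paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fan and Lin, improving results of Burr, Erd\H{o}s, Faudree, Rousseau and Schelp, determined the Ramsey numbers of connected sparse graphs versus odd cycles and paths under asymptotically optimal conditions on the number of vertices. We give a short proof of their theorems, under weaker hypotheses. Let $G$ be a connected graph with $n$ vertices and at most $(1+\frac1{18k})n$ edges.
\begin{itemize}
\item[(1)] If $k\ge3$ is odd and $n\ge 6k-1$, then $r(G,C_k)=2n-1$.
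\item[(2)] If $k\ge2$ and $n\ge18k^2$, then $r(G,P_k)$ is given by the formula of Burr et al. If $G$ has no leaves, then $r(G,P_k)=n+\lfloor k/2\rfloor-1$ already for $n\ge3k$.
\end{itemize}
This also answers the question of Fan and Lin whether their edge density $1+O(1/k^2)$ can be raised to $1+O(1/k)$. The proof rests on a greedy embedding along a depth-first search forest and on a parity argument in the union of two neighborhoods.
\end{abstract}

\section{Introduction}

The Ramsey number $r(G,H)$ of two graphs is the least $N$ such that every red/blue coloring of the edges of $K_N$ contains a red $G$ or a blue $H$. We write $P_k$ and $C_k$ for the path and the cycle on $k$ vertices, and $T_n$ for a tree on $n$ vertices. The study of Ramsey goodness begins with the following result.

\begin{theorem}[Chv\'atal \cite{cha}]
$r(T_n,K_k)=(k-1)(n-1)+1$ for all $k,n\ge1$.
\end{theorem}

Let $\sigma(H)$ be the smallest size of a color class in a proper $\chi(H)$-coloring of $H$. Burr \cite{bur} noted that every connected graph $G$ on $n\ge\sigma(H)$ vertices satisfies
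\begin{equation}\label{burr}
r(G,H)\ge(\chi(H)-1)(n-1)+\sigma(H).
\end{equation}
Indeed, take $\chi(H)-1$ red cliques of order $n-1$ and one of order $\sigma(H)-1$, and color all edges between them blue. When equality holds, $G$ is called \emph{$H$-good} \cite{bur,be}. The bound equals $2n-1$ if $H$ is an odd cycle, and $n+\lfloor k/2\rfloor-1$ if $H=P_k$.

For paths there is a second obstruction. For $v\in V(G)$, let $G_v$ be the graph left after deleting $v$ and its neighbors, and let $\alpha'=\alpha'(G)$ be the least independence number of a graph $G_v$. Put $\gamma=0$ if $k-1$ divides $n+k-3-\alpha'$, and $\gamma=1$ otherwise. Burr, Erd\H{o}s, Faudree, Rousseau and Schelp \cite{befrs} considered connected graphs $G$ with $n$ vertices and at most $(1+ck^{-5})n$ edges, for a small constant $c>0$. They proved that $r(G,C_k)=2n-1$ for odd $k$ and $n\ge756k^{10}$, and that
\begin{equation}\label{formula}
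r(G,P_k)=\max\{n+\lfloor k/2\rfloor-1,\ n+k-2-\alpha'-\gamma\}
\end{equation}
for $n\ge352k^{12}$. Fan and Lin lowered both thresholds to the correct order of magnitude.

\begin{theorem}[Fan and Lin \cite{fl}]\label{FL}
Let $G$ be a connected graph on $n$ vertices.
\begin{itemize}
\item[(i)] If $k\ge3$ is odd, $n\ge7k-4$ and $e(G)\le(1+\frac1{36k^2})n$, then $r(G,C_k)=2n-1$.
\item[(ii)] If $k\ge2$, $n\ge20k^2$ and $e(G)\le(1+\frac1{54k^2})n$, then \eqref{formula} holds.
\item[(iii)] If $k\ge2$, $n\ge3k$, $\delta(G)\ge2$, $\alpha'\ge k/2$ and $e(G)\le(1+\frac1{18k})n$, then $r(G,P_k)=n+\lfloor k/2\rfloor-1$.
\end{itemize}
\end{theorem}

More is known for trees. The equality $r(T_n,C_k)=2n-1$ for odd $k$ was proved for $n\ge25k$ by Brennan \cite{bre}, for $n\ge4k-8$ by Fan and Lin \cite{fl}, and for $n\ge2k-4$ by Huang, Zhang and Chen \cite{hzc}. Lin and You \cite{ly} found the exact threshold for large $k$. For general sparse graphs, the following question was left open.

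\begin{problem}[Fan and Lin \cite{fl}]\label{pb}
Do parts (i) and (ii) of Theorem \ref{FL} remain true for an edge density of the form $1+c/k$?
\end{problem}

In this paper we give a short proof of Theorem \ref{FL}, which also answers Problem \ref{pb} affirmatively. The next three theorems contain parts (i), (ii) and (iii), respectively.

\begin{theorem}\label{cycle}
Let $k\ge3$ be odd. If $G$ is a connected graph with $n\ge6k-1$ vertices and at most $(1+\frac1{18k})n$ edges, then $r(G,C_k)=2n-1$.
\end{theorem}

\begin{theorem}\label{path}
Let $k\ge2$. If $G$ is a connected graph with $n\ge18k^2$ vertices and at most $(1+\frac1{18k})n$ edges, then
\[
r(G,P_k)=\max\{n+\lfloor k/2\rfloor-1,\ n+k-2-\alpha'-\gamma\}.
\]
\end{theorem}

\begin{theorem}\label{noleaf}
Let $k\ge2$. If $G$ is a connected graph with $n\ge3k$ vertices, at most $(1+\frac1{18k})n$ edges and $\delta(G)\ge2$, then $r(G,P_k)=n+\lfloor k/2\rfloor-1$.
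\end{theorem}

Section \ref{pre} contains the preliminaries and Section \ref{upper} the embedding lemma. Theorem \ref{cycle} is proved in Section \ref{pf-c}, and Theorems \ref{path} and \ref{noleaf} in Section \ref{pf-p}. Section \ref{clu} lists two open problems. The only results used without proof are Hall's theorem, Dirac's lemma on long paths, and the basic properties of depth-first search.

We keep the framework of \cite{befrs,fl}: shrink $G$ by deleting leaves and shortening suspended paths, embed the smaller graph, and undo the changes. Two lemmas account for the simplification.

The first is Lemma \ref{greedy}. If there is no blue $P_k$, then a sparse graph can be embedded in red one vertex at a time, with only $2(k-2)$ vertices to spare. This replaces the auxiliary bounds on $r(G,P_k)$ and $r(G,C_k)$ in \cite{fl}, each of which has its own induction and case analysis.

The second is Lemma \ref{parity}. If there is no blue $C_k$, then the blue neighborhoods of two vertices with a common blue neighbor together contain no long blue path. To prove Theorem \ref{cycle}, we find two such neighborhoods that cover almost all vertices, and embed $G$ in their union by Lemma \ref{greedy}. Thus two special vertices suffice where \cite{fl} selects $(k-1)/2$, and trees and unicyclic graphs need no separate treatment.

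\section{Preliminaries}\label{pre}

We write $|F|$, $e(F)$ and $\delta(F)$ for the order, the size and the minimum degree of a graph $F$. Throughout, $V$ is the vertex set of a red/blue colored complete graph, and $B(x)$ is the set of blue neighbors of $x\in V$. Given $k\ge3$, we put
\[
h=\lfloor k/2\rfloor,\qquad s=2k+h-1.
\]

The \emph{excess} of a connected graph $F$ is $t=e(F)-|F|$. Deleting $t+1$ suitable edges leaves a tree, so every nonempty subgraph $F'$ has at most $|F'|+t$ edges. Hence $\delta(F')|F'|\le2|F'|+2t$, and in particular
\begin{equation}\label{sparse}
\delta(F')\ge3\quad\Longrightarrow\quad |F'|\le2t\ \text{ and }\ \delta(F')|F'|\le6t.
\end{equation}

A path in $F$ is \emph{suspended} if its internal vertices have degree $2$ in $F$. A \emph{shortening} contracts the edge $x_3x_4$ of a suspended path $x_1x_2\cdots x_{s+1}$. It preserves connectivity and excess, and it does not affect the leaves or their neighbors.

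We need two classical facts.

\begin{lemma}[Hall \cite{hal}]\label{hall}
A bipartite graph with parts $X$ and $Y$ has a matching covering $X$, unless some set $S\subseteq X$ has fewer than $|S|$ neighbors in $Y$.
\end{lemma}

\begin{lemma}[Dirac \cite{dir}]\label{dirac}
Every connected graph $F$ contains a path with at least $\min\{|F|,2\delta(F)+1\}$ vertices.
\end{lemma}

The next lemma is a variant of the path extension lemma of Burr et al.\ \cite{befrs}. Its proof is the successor argument of Chv\'atal and Erd\H{o}s \cite{ce}.

\begin{lemma}\label{lengthen}
Let $F$ be obtained from $F^+$ by a shortening, and let $W$ be the vertex set of a red copy of $F$. Suppose that there is no blue $K_k$, and that no set $W\cup\{u\}$ contains a red $F^+$. Then any two vertices outside $W$, distinct or not, have at least $h+1$ common blue neighbors in $W$.
\end{lemma}

\begin{proof}
Let $x_1\cdots x_s$ be the image of the shortened path, and let $u\notin W$. No red path from $x_1$ to $x_s$ has vertex set $\{u,x_1,\dots,x_s\}$. Let $I$ be the set of $i<s$ for which $ux_i$ is red. For $i\in I$ the edge $ux_{i+1}$ is blue, or we could insert $u$ after $x_i$. For $i<j$ in $I$ the edge $x_{i+1}x_{j+1}$ is blue, or the path
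\[
x_1\cdots x_i\,u\,x_jx_{j-1}\cdots x_{i+1}\,x_{j+1}\cdots x_s
\]
would be red. So $u$ and the vertices $x_{i+1}$ with $i\in I$ form a blue clique, and $u$ has at most $|I|+1\le k-1$ red neighbors on the path. Since $s-2(k-1)=h+1$, the lemma follows.
\end{proof}

We also use a slightly weaker form of the dichotomy lemma of Fan and Lin \cite{fl}, which refines one in \cite{befrs}. We include the degree count that proves it.

\begin{lemma}\label{count}
Let $F$ be a connected graph of excess $t$ that admits no shortening. If $F$ has $\ell$ leaves, and $p$ of its vertices are adjacent to a leaf, then
\[
|F|\le \ell+s\cdot\max\{1,2p+3t\}+1.
\]
\end{lemma}

\begin{proof}
This is clear if $F$ is a single vertex, a star or a cycle. Otherwise, deleting the leaves gives a connected graph $F'$ of excess $t$ with at least two vertices. Let $A$ be the set of the $p$ neighbors of leaves, and let $Q$ be the set of all other vertices of degree at least $3$. Then $A\cup Q\neq\emptyset$, and all remaining vertices of $F'$ have degree $2$ in both $F$ and $F'$. Moreover,
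\[
2t=\sum_{v\in V(F')}(d_{F'}(v)-2)\ge|Q|-p.
\]
Suppressing the vertices outside $A\cup Q$ gives a multigraph with $p+|Q|+t\le2p+3t$ edges. Each of these stands for a path or a cycle of $F'$ with at most $s$ edges, as $F$ admits no shortening. Hence $|F|-\ell=|F'|\le e(F')+1\le s(2p+3t)+1$.
\end{proof}

\section{An upper bound on $r(F,P_q)$}\label{upper}

H\"aggkvist \cite{hag} proved that $r(K_{a,b},P_q)\le a+b+q-2$, and Cambie, Freschi, Morawski, Petrova and Pokrovskiy \cite{cfmpp} deduced that $r(F,P_q)\le|F|+q(\chi(F)-1)$. The following bound depends on minimum degrees instead. For an earlier use of depth-first search in Ramsey problems on paths, see \cite{bks}.

\begin{lemma}\label{greedy}
Let $q\ge2$, and let $X\subseteq V$ contain no blue $P_q$. Let $F$ be a graph such that
\[
|X|\ge|F'|+(q-2)\delta(F')
\]
for every nonempty subgraph $F'$ of $F$. Then $X$ contains a red copy of $F$ in which each vertex has at most $q-2$ blue neighbors in the rest of $X$.
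\end{lemma}

\begin{proof}
Take a depth-first search forest of the blue graph on $X$. Every blue edge joins a vertex to one of its ancestors. Every vertex has at most $q-2$ ancestors, since they form a blue path with it. Call $U\subseteq X$ \emph{closed} if it contains all ancestors of its members. A vertex outside a closed set $U$ has no descendant in $U$, so its blue neighbors in $U$ are among its ancestors. It therefore suffices to find a red copy of $F$ whose complement in $X$ is closed.

We use induction on $|F|$, the empty graph being trivial. Let $z$ be a vertex of minimum degree in $F$, and take a red copy of $F-z$ with closed complement $U$. Let $A$ be the set of all ancestors of the images of the neighbors of $z$. Then $A$ is closed, and
\[
|A|\le(q-2)\delta(F)<|X|-|F|+1=|U|.
\]
Map $z$ to a deepest vertex $u$ of $U\setminus A$. As $u\notin A$, its edges to the images of the neighbors of $z$ are red. No descendant of $u$ lies in $U\setminus A$, by the choice of $u$, and none lies in $A$, since $A$ is closed. Thus $U\setminus\{u\}$ is closed.
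\end{proof}

\begin{corollary}\label{embed}
Let $2\le q\le2k$, and let $F$ be a subgraph of a connected graph of excess $t\le\frac n{18k}$. If $X\subseteq V$ contains no blue $P_q$ and
\[
|X|\ge\max\{|F|+2(q-2),\ n/2\},
\]
then the conclusion of Lemma \ref{greedy} holds.
\end{corollary}

\begin{proof}
The condition of Lemma \ref{greedy} is immediate if $\delta(F')\le2$. Otherwise \eqref{sparse} gives $|F'|+(q-2)\delta(F')\le(q-1)|F'|\le4kt<n/2$.
\end{proof}

\section{Proof of Theorem \ref{cycle}}\label{pf-c}

If there is no blue $C_k$, then no set $B(x)$ contains a blue $P_{k-1}$. We first extend this observation to two neighborhoods. Huang, Zhang and Chen \cite{hzc} close a blue path into a cycle in a similar way, using a blue $K_{2,n}$ and one further vertex. A related lemma for second neighborhoods appears in \cite{cfmpp}.

\begin{lemma}\label{parity}
Let $k\ge5$ be odd, and suppose that there is no blue $C_k$. If $x$ and $y$ are vertices, possibly equal, with a common blue neighbor $w$, then $(B(x)\cup B(y))\setminus\{x,y,w\}$ contains no blue $P_{2k-6}$.
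\end{lemma}

\begin{proof}
Suppose that $z_1\cdots z_{2k-6}$ is such a path. Put $\varepsilon_i=1$ if $z_i\in B(x)$, and $\varepsilon_i=-1$ otherwise. A subpath on $k-1$ vertices whose ends have equal signs forms a blue $C_k$ with $x$ or with $y$. If a subpath on $k-3$ vertices has ends of opposite signs, then $x\ne y$, and the subpath forms a blue $C_k$ with $xwy$. Hence
\[
\varepsilon_i\varepsilon_{i+k-2}=-1\quad(1\le i\le k-4),\qquad
\varepsilon_i\varepsilon_{i+k-4}=1\quad(1\le i\le k-2).
\]
Each of $\varepsilon_1,\dots,\varepsilon_{2k-6}$ occurs exactly twice in these equations. Multiplying them gives $1=(-1)^{k-4}$, which is false for odd $k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{cycle}]
The lower bound is \eqref{burr}. Suppose that $|V|=2n-1$ and that there is neither a red $G$ nor a blue $C_k$. Let $t\le\frac n{18k}$ be the excess of $G$.

Starting from $G$, delete a leaf or perform a shortening for as long as possible. This gives connected graphs $G=G_n,G_{n-1},\dots,G_b$ of excess $t$, with $|G_j|=j$. Since $G_b$ has no leaves and $s+1=(5k-1)/2$, Lemma \ref{count} gives
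\begin{equation}\label{b}
b\le\frac{5k-1}2\max\{1,3t\}\le\frac{5n}{12},
\end{equation}
where we used $n\ge6k-1$ and $n\ge18kt$. Note also that $2(k-3)\le n/3$.

\begin{claim}\label{start}
There is a red copy of $G_b$.
\end{claim}

\noindent\emph{Proof.} We use a standard minimum degree argument (compare \cite{cfmpp}). Suppose the claim fails, and let $F$ be a subgraph of $G_b$ of least order with no red copy. Let $z$ be a vertex of minimum degree $\delta$ in $F$, and take a red copy of $F-z$. Each of the other $2n-|F|$ vertices is joined in blue to the image of a neighbor of $z$. So $\delta\ge1$, and some blue neighborhood $X$ has at least $(2n-|F|)/\delta$ vertices. This set contains no blue $P_{k-1}$.

If $\delta\le2$, then \eqref{b} gives $|X|\ge n-b/2>3n/4\ge|F|+2(k-3)$, and Corollary \ref{embed} yields a red $F$. If $\delta\ge3$, then \eqref{sparse} gives $|X|\ge n/\delta\ge n|F|/(6t)\ge3k|F|$, and Lemma \ref{greedy} yields a red $F$. Both contradict the choice of $F$. \hfill$\Box$

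\begin{claim}\label{grow}
If $W_0$ is the vertex set of a red copy of some $G_j$, then some vertex has at least $n$ blue neighbors outside $W_0$.
\end{claim}

\noindent\emph{Proof.} Choose $i$ as large as possible so that some red copy of $G_i$ has a vertex set $W\supseteq W_0$. Then $i<n$, so $U=V\setminus W$ has at least $n$ vertices. If $G_i$ is obtained from $G_{i+1}$ by deleting a leaf, then the image of the neighbor of this leaf is joined in blue to all of $U$, as required.

Otherwise Lemma \ref{lengthen} applies. As there is no red $G$, the set $U$ contains a blue edge $u_0u_h$. Take further distinct vertices $u_1,\dots,u_{h-1}\in U$, and greedily choose distinct $w_1,\dots,w_h\in W$ with $w_a\in B(u_{a-1})\cap B(u_a)$ for each $a$. Then $u_0w_1u_1\cdots w_hu_hu_0$ is a blue $C_k$, a contradiction. \hfill$\Box$

\medskip
By the two claims, there are a vertex $x$ and a set $S\subseteq B(x)$ with $|S|=n$. The set $S$ contains no blue $P_{k-1}$. If $k=3$, it is a red clique and contains $G$, so assume $k\ge5$.

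Let $j=n-2(k-3)$. Then $j\ge2n/3>b$, and by Corollary \ref{embed} there is a red copy of $G_j$ on a set $W_0\subseteq S$. Claim \ref{grow} now gives a vertex $y$ and a set $T\subseteq B(y)\setminus W_0$ with $|T|=n$. Since $|S|+|T|>|V|$, there is a vertex $w\in S\cap T$. By Lemma \ref{parity}, the set $X=(S\cup T)\setminus\{x,y,w\}$ contains no blue $P_{2k-6}$. But
\[
|X|\ge|W_0|+|T|-3=2n-2k+3\ge n+2(2k-8),
\]
so $X$ contains a red $G$ by Corollary \ref{embed}. This contradiction completes the proof.
\end{proof}

\emph{Remark.} If $G$ is a tree, we may delete only leaves, so that $b=1$, and Lemma \ref{greedy} needs only $q-2$ spare vertices. Taking $j=n-(k-3)$ gives $|X|\ge2n-k$, and the proof works for $n\ge3k-8$. This recovers the bound for trees in \cite{fl}, though not those in \cite{hzc,ly}.

\section{Proofs of Theorem \ref{path} and Theorem \ref{noleaf}}\label{pf-p}

Both theorems are trivial for $k=2$, so let $k\ge3$. Let $t\le\frac n{18k}$ be the excess of $G$, and put
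\[
m=2k-h-3.
\]
Then $m\le3k/2$ and $(n-m)+2(k-2)=n+h-1$.

\begin{lemma}\label{undo}
Suppose that $|V|\ge n+h-1$ and that there is no blue $P_k$. If a graph obtained from $G$ by shortenings has a red copy, then so does $G$. In particular, there is a red $G$ whenever $G$ admits $m$ successive shortenings.
\end{lemma}

\begin{proof}
Undo the shortenings one at a time. Before each step, at least $h$ vertices $u_1,\dots,u_h$ lie outside the current red copy. If the step fails, Lemma \ref{lengthen} lets us greedily choose distinct $w_0,\dots,w_h$ in the copy so that the path $w_0u_1w_1\cdots u_hw_h$ is blue. It has $2h+1\ge k$ vertices, a contradiction. For the last assertion, the graph left after $m$ shortenings has a red copy by Corollary \ref{embed}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{path}]
We begin with the lower bound, using the construction of \cite{par,befrs}. In view of \eqref{burr}, we may assume $\alpha'\le k-2$, and it suffices to color $K_M$ for $M=n+k-3-\alpha'-\gamma$. Split the vertices into parts of size $k-1$ if $\gamma=0$, and into parts of size $k-1$ or $k-2$ if $\gamma=1$. The latter is possible because $M\ge(k-2)^2$. Color the edges inside the parts blue and all others red. There is no blue $P_k$. Suppose there is a red $G$, and choose $v$ so that $G_v$ has independence number $\alpha'$. The part containing the image of $v$ holds at most $\alpha'+1$ vertices of the copy. Hence $n\le M-(k-1-\gamma)+\alpha'+1=n-1$, which is absurd.

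For the upper bound, let $N=|V|$ be the right-hand side of \eqref{formula}, and suppose that there is no blue $P_k$. We find a red $G$, following the division into cases of \cite{befrs,fl}. By Lemma \ref{undo}, we may assume that $G$ does not admit $m$ successive shortenings. Shortening $G$ for as long as possible and applying Lemma \ref{count}, we get
\begin{equation}\label{tri}
n\le m+\ell+s\cdot\max\{1,2p+3t\},
\end{equation}
where $\ell$ is the number of leaves of $G$ and $p$ is the number of their neighbors. If $p<m$ and every vertex is adjacent to at most $2k-5$ leaves, then
\[
n\le m(2k-4)+\frac{5k}2\Bigl(3k+\frac n{6k}\Bigr)<\frac{21}2k^2+\frac{5n}{12},
\]
contrary to $n\ge18k^2$. So one of the following two cases occurs.

\medskip\noindent
{\bf Case 1} \; $p\ge m$.

\medskip
Delete $m$ leaves with distinct neighbors. By Corollary \ref{embed}, the remaining graph has a red copy in which every vertex has at most $k-2$ blue neighbors in the set $U$ of unused vertices. Here $|U|\ge m+h-1=2k-4$. If the images of the $m$ neighbors can be matched into $U$ by red edges, we are done.

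Otherwise, by Lemma \ref{hall}, some nonempty set $S$ of these images has fewer than $|S|$ red neighbors in $U$. So $S$ is joined completely in blue to a set $U'\subseteq U$ with
\[
|S|+|U'|\ge m+h=2k-3.
\]
From $|S|\le m$ we get $|U'|\ge h$, and from $|U'|\le k-2$ we get $|S|\ge k-1$. This gives a blue $K_{k-1,h}$ and hence a blue $P_k$, a contradiction.

\medskip\noindent
{\bf Case 2} \; Some vertex $v$ of $G$ is adjacent to at least $2(k-2)$ leaves.

\medskip
It suffices to find an independent set $I\ni v$ of $G$ with $|I|<k$, and disjoint sets $W,X\subseteq V$ joined completely in red, such that
\begin{equation}\label{hub}
|W|\ge|I|\quad\text{and}\quad|X|\ge n-|I|.
\end{equation}
Indeed, $G-I$ has at least $2(k-2)$ isolated vertices. By Corollary \ref{embed}, the rest of $G-I$ has a red copy in $X$. We then place the isolated vertices on unused vertices of $X$, and $I$ in $W$.

If some vertex $w$ has fewer than $h$ blue neighbors, then it has at least $N-h\ge n-1$ red neighbors. Let $X$ be its red neighborhood, $W=\{w\}$ and $I=\{v\}$.

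Otherwise, by Lemma \ref{dirac}, every blue component has at most $k-1$ vertices. Let $W$ be a smallest one and let $X=V\setminus W$. By the definition of $\alpha'$, there is an independent set $I\ni v$ of size $\min\{|W|,\alpha'+1\}$. As $N\ge n$, condition \eqref{hub} can fail only if $|I|=\alpha'+1$ and $N-|W|\le n-\alpha'-2$. In that case
\[
n+k-2-\alpha'-\gamma\le N\le n-\alpha'-2+|W|\le n+k-3-\alpha'.
\]
This forces $\gamma=1$, $|W|=k-1$ and $N=n+k-3-\alpha'$. But then all blue components have $k-1$ vertices, so $k-1$ divides $N$, contradicting $\gamma=1$. Thus \eqref{hub} holds.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{noleaf}]
The lower bound is \eqref{burr}. Let $|V|=n+h-1$, and suppose that there is no blue $P_k$. By Lemma \ref{undo}, we may again assume that $G$ does not admit $m$ successive shortenings, so \eqref{tri} holds with $\ell=p=0$. If $t\ge1$, it gives $n\le m+3st\le n/2+5n/12$, which is false. Since $G$ has no leaves, it follows that $t=0$ and $G=C_n$.

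Let $a=\lceil s/2\rceil$, so that $s\le2a\le n$ and $|V|\ge s+k\ge2a+k-1$. Run a depth-first search in the blue graph until exactly $a$ vertices are finished. No blue edge joins a finished vertex to an unvisited one. The other vertices form a blue path, so there are at most $k-1$ of them, and at least $a$ vertices are unvisited. We obtain a red $K_{a,a}$, and hence a red $C_{2a}$. As $C_{2a}$ arises from $C_n$ by shortenings, Lemma \ref{undo} gives a red $C_n$.
\end{proof}

\section{Concluding remarks}\label{clu}

The thresholds on $n$ in Theorems \ref{cycle}, \ref{path} and \ref{noleaf} have the right order of magnitude, as shown in \cite{fl}. We have made no effort to find the best constants. Two questions remain.

\medskip
{\bf Problem 1. The edge density.} Do these theorems hold, with thresholds of the same order, for graphs with at most $(1+c)n$ edges, where $c>0$ is an absolute constant? Our proof loses a factor of $k$ because Lemma \ref{lengthen} needs a suspended path with about $5k/2$ vertices.

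\medskip
{\bf Problem 2. The threshold for odd cycles.} For trees and large odd $k$, the equality $r(T_n,C_k)=2n-1$ holds for all $n\ge\lceil(2k-1)/3\rceil$ \cite{ly}. What is the least value that can replace $6k-1$ in Theorem \ref{cycle}?

\end{document}
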